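# Tight Approximate Equilibria in Two-Stage Facility Location with Weighted Atomic Clients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krogmann, Lenzner, Skopalik, Uetz and Vos proved that the two-stage facility location game with atomic clients has a subgame perfect equilibrium when all clients have the same weight. We extend their theorem to arbitrary weights: there is always an outcome in which every relocation gains strictly less than the largest client weight, and this bound is optimal. We also settle their conjecture that $\phi$-approximate equilibria always exist, where $\phi$ is the golden ratio. If facilities may open anywhere, the best possible factor is exactly $\phi$ for two facilities and exactly $2$ for three or more. With location restrictions, no finite factor is possible for three or more facilities.

## 1. Introduction

### The model

We use the model of [1]. An instance consists of a finite directed graph $(V,E)$, positive weights $w_v$ for $v\in V$, and $k$ facilities. Each facility $f$ has a nonempty set $U(f)\subseteq V$ of permitted locations. The instance is *unrestricted* if $U(f)=V$ for all $f$. Write $w(X)=\sum_{v\in X}w_v$ and $w_{\max}=\max_v w_v$.

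Each vertex is both a client and a location. The *range* of location $u$ is $A(u)=\{u\}\cup\{v:(v,u)\in E\}$.

First the facilities choose a *placement* $\mathbf s$, with $s_f\in U(f)$. Client $v$ *can use* $f$ if $v\in A(s_f)$, and is *covered* if it can use some facility. Then each covered client $v$ chooses a probability distribution $(\sigma_{v,f})_f$ on the facilities it can use. The *load* of $f$ is $\ell_f=\sum_v\sigma_{v,f}w_v$, and its *$v$-excluded load* is $\ell_f-\sigma_{v,f}w_v$.

Facilities maximize their load, and clients minimize their expected waiting time. A client profile is a *client equilibrium* exactly when every client $v$ puts positive probability only on facilities of minimum $v$-excluded load among those it can use [1, Observation 1].

An *outcome* is a placement $\mathbf s$ together with a client equilibrium for every placement. It is an *$\alpha$-approximate subgame perfect equilibrium* ($\alpha$-SPE) if
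$$\ell_f(r,\mathbf s_{-f})\le\alpha\,\ell_f(\mathbf s)\qquad\text{for all } f \text{ and } r\in U(f).$$
An SPE is a $1$-SPE.

### Previous results

The main theorem of Krogmann et al. [1, Theorem 3] states that every instance with identical weights has an SPE with pure client equilibria. For general weights they give two bounds, where $\phi=(1+\sqrt5)/2$.

* For every $\alpha<\phi$, some unrestricted instance with two facilities has no $\alpha$-SPE [1, Theorem 5].
* A $k$-SPE is obtained by placing all facilities at a location of heaviest range [1, Observation 4]. This argument requires that location to be permitted for all facilities.

They leave open the conjecture that a $\phi$-SPE always exists. I know of no later improvement of these bounds. The results of [2, 3] concern splittable clients, whose equilibria are different.

### New results

**Theorem 1.** Every instance, with arbitrary weights and restrictions, has an outcome with pure client equilibria in which
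$$\ell_f(r,\mathbf s_{-f})<\ell_f(\mathbf s)+w_{\max}\qquad\text{for all } f \text{ and } r\in U(f).$$

With identical weights, all these loads are multiples of $w_{\max}$, so the outcome is an exact SPE. Thus Theorem 1 contains the main theorem of [1].

**Theorem 2.** Every unrestricted instance has a $2$-SPE.

**Theorem 3.** Both bounds are optimal for every $k\ge3$. For every $\varepsilon\in(0,1)$ there is an unrestricted instance with $k$ facilities such that, in every outcome, some facility can increase its load by a factor greater than $2-\varepsilon$ and by an amount greater than $(1-\varepsilon)w_{\max}$.

**Theorem 4.** Every unrestricted instance with two facilities has a $\phi$-SPE.

**Theorem 5.** For every $k\ge3$ and $\alpha\ge1$, some restricted instance with $k$ facilities has no $\alpha$-SPE.

So the conjecture is false in general. For unrestricted instances, the optimal factor is now determined for every $k\ge 2$:

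| | Previously known | Optimal factor |
|---|---|---|
| $k=2$ | between $\phi$ and $2$ | $\phi$ |
| $k\ge3$ | at most $k$, conjectured at most $\phi$ | $2$ |

Sorted load vectors are a standard potential in this area [1, 2, 4]. The pushing procedure in Section 3 follows the idea of the unsplittable blocking flows of Gairing et al. [5]. The largest-first construction in Section 6 is from Fotakis et al. [4].

## 2. Preliminaries

An *assignment* is a pure client profile. An *improving move* takes a client $v$ from a facility $g$ to a facility $h$ that it can use and that satisfies $\ell_h+w_v<\ell_g$. Afterwards both loads lie strictly between the two old loads, and $\sum_f\ell_f^2$ has decreased. So improving moves lead from any assignment to a pure client equilibrium, and they never decrease the minimum load.

Different unilateral relocations from $\mathbf s$ give different placements. To construct an outcome, we may therefore choose a client equilibrium for $\mathbf s$ and, independently, one for each relocation. All other placements receive arbitrary pure client equilibria.

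A load vector is *leximin-larger* than another if it is lexicographically larger after both are sorted increasingly.

**Lemma 6.** Let $\ell,\ell'$ be load vectors, let $f$ be a facility, and put $a=\ell_f$. Suppose $\ell'_f>a$, and every $g\ne f$ satisfies $\ell'_g\ge\ell_g$ or $\ell'_g>a$. Then $\ell'$ is leximin-larger than $\ell$.

*Proof.* For each $x\le a$ we have $\{g:\ell'_g\le x\}\subseteq\{g:\ell_g\le x\}$, and the inclusion is strict for $x=a$. So the smallest value whose multiplicity differs in the two vectors occurs less often in $\ell'$. ∎

## 3. The additive bound

The following lemma turns a bounded assignment on part of the game into a bound in an equilibrium of the whole game.

**Lemma 7.** Fix a placement, a set $S$ of facilities, a facility $f\in S$ and a number $c$. Let $N$ be the set of clients that can use some facility of $S$. Suppose there is an assignment $\mu$ of $N$ to $S$ in which all loads are at most $c$ and the load of $f$ is less than $c$. Then some pure client equilibrium has $\ell_f<c$.

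*Proof.* Let $\mathcal A$ be the set of assignments of all covered clients in which $\ell_f<c$ and every client of $N$ is on a facility of load at most $c$. Clients outside $N$ cannot use $S$, so every assignment that agrees with $\mu$ on $N$ belongs to $\mathcal A$.

Put $\psi(x)=\max(x-c,0)^2$. Choose a member of $\mathcal A$ that lexicographically minimizes
$$\Big(\sum_g\psi(\ell_g),\ \sum_g\ell_g^2\Big).$$
Suppose it admits an improving move from $g$ to $h$.

If $\ell_g\le c$, both new loads are below $c$, so the new assignment is in $\mathcal A$. The first sum is unchanged and the second decreases, a contradiction.

If $\ell_g>c$, the move strictly decreases the first sum, because $\psi$ is convex, and strictly convex above $c$. After the move, reassign all clients of $N$ according to $\mu$. The result is in $\mathcal A$. This reassignment increases no load outside $S$ and leaves every load in $S$ at most $c$, so it does not increase the first sum. This is again a contradiction.

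Hence the chosen assignment is an equilibrium. ∎

**Proof of Theorem 1.** Among all pairs of a placement and an assignment for it, choose one whose load vector $\ell$ is leximin-largest. Call its placement $\mathbf s$. The assignment is a client equilibrium, since Lemma 6 would apply to the target of any improving move.

Fix a facility $f$, put $a=\ell_f$, and let $f$ relocate. Call an assignment for the new placement, with loads $\ell'$, *admissible* if every $g\ne f$ has $\ell'_g\ge\ell_g$ or $\ell'_g>a$. One exists: let every $g\neq f$ keep its clients, and assign the other covered clients arbitrarily. By Lemma 6 and the choice of $\ell$,
$$\ell'_f\le a\quad\text{in every admissible assignment.}\tag{1}$$

Given an admissible assignment, draw an arc $g\to h$ whenever $g$ serves a client that can use $h$. Let $d(g)\in\{0,\dots,k-1,\infty\}$ be the distance from $g$ to $f$.

Suppose some $g$ has $d(g)<\infty$ and $\ell'_g>a+w_{\max}$. Then $g\ne f$ by (1). Move a client $v$ from $g$ to a facility $h$ that it can use with $d(h)=d(g)-1$. The load of $g$ stays above $a$, so the assignment stays admissible. Update the graph and repeat as long as possible.

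This process terminates. Every new arc has the form $h\to h'$, where $v$ can use $h'$, and before the move we had $d(h')\ge d(g)-1=d(h)$. So no distance ever decreases, and distances change only finitely often. A step that changes no distance reduces by one the nonnegative integer
$$\sum_{g:\,d(g)<\infty}d(g)\cdot(\text{number of clients on }g).$$

At termination let $S=\{g:d(g)<\infty\}$. Every client that can use a facility of $S$ is served in $S$. All loads in $S$ are at most $a+w_{\max}$, and $\ell'_f\le a$. Lemma 7 gives a pure client equilibrium in which the load of $f$ is less than $a+w_{\max}$. We select it for this relocation. ∎

## 4. Factor two

**Lemma 8.** Let $m\ge1$. A set of clients of total weight at most $(m+1)a$ can be split into at most $m$ parts, each of which is a single client or has weight at most $2a$.

*Proof.* Start with singletons. While there are at least $m+1$ parts, merge the two lightest. Their total weight is at most $2a$. ∎

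**Proof of Theorem 2.** A *pooled state* is a placement together with a partition of the covered clients into pools $C_u\subseteq A(u)$, one for each occupied location $u$. Pools may be empty. Each client in $C_u$ chooses uniformly among the $n_u$ facilities at $u$, so each of these has load $w(C_u)/n_u$. Choose a pooled state whose vector of $k$ facility loads is leximin-largest.

*The state is a client equilibrium.* A client $v\in C_u$ sees excluded load $(w(C_u)-w_v)/n_u$ at every facility at $u$. At another occupied location $t$ with $v\in A(t)$, it sees $w(C_t)/n_t$. If the latter were smaller, moving $v$ to $C_t$ would leave all facilities at $u$ and $t$ with loads above the old load at $t$. By Lemma 6 this contradicts the choice of the state.

*Removing a facility.* Fix a facility $f$ of load $a$ and remove it. If another facility remains at its location, keep all pools. Otherwise, add each client of its pool that is still covered to the pool of some occupied location covering it. We obtain a pooled state for the other $k-1$ facilities in which none of their loads has decreased. Let $C'_t$ be its pools and $m_t\ge1$ its facility counts. Then:

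* (a) Every occupied location $t$ has $w(C'_t)\le(m_t+1)a$.
* (b) For every location $r$, the uncovered clients in $A(r)$ have total weight at most $a$.

If (a) failed, we could put $f$ at $t$ and give every facility there a load above $a$. If (b) failed, $r$ would be unoccupied, and we could put $f$ at $r$ with these clients as its pool. Both placements are permitted because the instance is unrestricted. By Lemma 6, either would contradict the choice of the state.

*Bounding a relocation.* Let $f$ relocate to $r$. By (a) and Lemma 8, we can split each pool $C'_t$ among the $m_t$ other facilities at $t$. Give $f$ the clients that only it covers, whose weight is at most $a$ by (b). The resulting assignment has the following property:

> The load of $f$ is at most $2a$, and every facility with load above $2a$ serves a single client.

A client that is alone on its facility has no improving move. So every improving move starts at a facility of load at most $2a$ and leaves both affected loads below $2a$. The property is therefore preserved, and we reach a client equilibrium in which $f$ has load at most $2a$. ∎

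## 5. The matching lower bound

**Proof of Theorem 3.** Fix a rational $\delta$ with $0<\delta<1/10$. The *core* of the instance has eight clients $p,q,a_1,a_2,a_3,t_1,t_2,t_3$, with weights
$$w_p=1,\qquad w_q=1+4\delta,\qquad w_{a_i}=1+(4+i)\delta,\qquad w_{t_i}=\tau:=3\delta.$$
Put $x_i=w_{a_i}+\tau$. Then
$$w_p+\tau<w_q<w_{a_1}<w_{a_2}<w_{a_3}<x_1<x_2<x_3=1+10\delta.\tag{2}$$
The ranges in the core are
$$P_i=\{p,a_i,t_i\},\qquad Q_i=\{q,a_i,t_i\}\qquad(i=1,2,3).$$
To realize them, choose the edges so that $A(a_i)=P_i$, $A(t_i)=Q_i$, $A(p)=P_1$ and $A(q)=Q_1$. Outside the core, add $k-3$ *spare components*, each a directed 2-cycle of unit-weight clients.

We name a facility in the core by its range. It has a *letter* ($P$ or $Q$), an *index*, and a *hub* ($p$ or $q$). Two facilities $P_j,Q_j$ form a *matched pair*.

Call a facility *poor* if its load is at most $1+10\delta$. Call a relocation *winning* if it gives the facility load at least $2$ in every client equilibrium. We show that for every placement and every client equilibrium, pure or mixed, some poor facility has a winning move. Since $w_{\max}=1+7\delta$, the theorem then follows by taking $\delta$ small.

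We use four facts.

**(A)** *If the core contains exactly the three facilities $P_i,P_j,Q_j$, with $i\neq j$, then $P_j$ has load above $2$ and $Q_j$ is poor.*

We apply (2) three times. Client $a_j$ sees excluded load at most $w_p+\tau$ at $P_j$ and at least $w_q$ at $Q_j$, so it chooses $P_j$. Then $t_j$ sees at least $w_{a_j}$ at $P_j$ and exactly $w_q$ at $Q_j$, so it chooses $Q_j$. Finally, $p$ sees $w_{a_j}$ at $P_j$ and $x_i$ at $P_i$, so it chooses $P_j$.

**(B)** *A facility has a winning move if at most two other facilities are in the core and they do not form a matched pair.*

If the others are $P_i,Q_j$ with $i\ne j$, it moves to $P_j$ and (A) applies. Otherwise they leave a letter and an index unused. The corresponding range has weight above $2$ and is disjoint from their ranges.

**(C)** *Of two facilities with the same range, one is poor.*

Indeed, every range has weight at most $2+14\delta$.

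**(D)** *A facility is poor if it is the only one with index $j$, and another facility has the same letter and an index $i<j$.*

Its hub sees excluded load $x_j$ there and at most $x_i$ at the other facility. So the hub avoids it, and its load is $x_j$.

**Case 1: exactly three facilities are in the core.** Suppose first that no two of them form a matched pair. By (B), all three have winning moves. Either two have the same range, or all indices are distinct and two facilities have the same letter. So one is poor by (C) or (D).

Now suppose there is a matched pair $P_j,Q_j$. There are four possibilities for the third facility.

* *It is $P_i$ with $i\ne j$.* Then $Q_j$ is poor by (A) and has a winning move by (B).
* *It is another $P_j$.* Client $a_j$ sees at most $(w_p+\tau)/2<w_q$ at one of the two copies, so it avoids $Q_j$. Thus $Q_j$ is poor, and (B) applies to it.
* *It is another $Q_j$.* Client $a_j$ sees at most $(w_q+\tau)/2<w_p$ at one of the two copies, so it avoids $P_j$. Thus $P_j$ is poor, and (B) applies to it.
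* *It is $Q_i$ with $i\ne j$.* By (B), both $P_j$ and $Q_j$ have winning moves. If $q$ chooses $Q_j$ with probability one, then $a_j$ avoids $Q_j$ because $w_p+\tau<w_q$, so $Q_j$ is poor. Otherwise $q$ uses $Q_i$ with positive probability. Then $Q_j$ must receive expected weight at least $x_i$ from $\{a_j,t_j\}$. So the load of $P_j$ is at most $1+x_j-x_i\le1+2\delta$, and $P_j$ is poor.

This completes the proof for $k=3$.

**Case 2: at most two facilities are in the core.** Two facilities share a spare component, and one of them is poor. It has a winning move by (B), unless the core contains a matched pair $P_j,Q_j$. In that event $a_j$ avoids $Q_j$, so $Q_j$ is poor, and (B) applies to it.

**Case 3: at least four facilities are in the core.** Some spare component is empty, so every facility has a winning move. It remains to find a poor one. By (C), we may assume that all ranges are distinct. Then some index $j$ carries a matched pair.

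If two indices carry matched pairs, these four facilities have total load at most $w_p+w_q+x_2+x_3=4+23\delta$, so one is poor.

Otherwise the core contains $P_j$, $Q_j$, and exactly one facility with each of the other two indices. If the latter two have the same letter, (D) applies. If not, call them $P_i$ and $Q_h$. One of $P_j,Q_j$ receives expected weight at most $x_j/2<1$ from $\{a_j,t_j\}$. If it is $P_j$, then $p$ avoids $P_i$, which is therefore poor. If it is $Q_j$, then $q$ avoids $Q_h$, which is therefore poor. ∎

## 6. Two facilities

This section proves Theorem 4. Put $\theta=1/\phi$, so that
$$\phi=1+\theta,\qquad\theta+\theta^2=1,\qquad\theta^2+\theta^3=\theta,\qquad2\theta-1=\theta^3.$$

We identify a location with its range and call it a *site*. For a placement $(u,v)$, write $\ell_u,\ell_v$ for the loads of the two facilities, also when $u=v$. Define
$$D(u)=\max_v\ \min\{\ell_v:\text{ client equilibria of }(u,v)\}.$$
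The minimum exists by compactness. Let $u^+$ be a site attaining the maximum. Clearly $w(u^+)\ge D(u)$.

Assume that there is no $\phi$-SPE. We will construct an infinite sequence of sites of strictly decreasing weight.

When the opponent is at $u$, every relocation can be held to load at most $D(u)$. Our assumption therefore implies that
$$\text{no client equilibrium of any }(u,v)\text{ has both }\ell_u\ge\theta D(v)\text{ and }\ell_v\ge\theta D(u).\tag{3}$$
Applying this to uniform mixing at $(u,u)$ gives
$$w(u)<2\theta D(u).\tag{4}$$
Applying it to $(u,u^+)$ shows that every client equilibrium there satisfies
$$\ell_{u^+}\ge D(u),\qquad\ell_u<\theta D(u^+).\tag{5}$$

### Normalization

A heaviest site $u$ satisfies $D(u)\le w(u)$. Among all sites satisfying this inequality, let $s$ maximize $D$. Scale the weights so that $D(s)=1$. Call a site *large* if its weight is at least $\theta$.

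**Claim 1.** Every large site $u$ has $D(u)\le w(u)$. Hence also $D(u)\le1$ and, by (4), $w(u)<2\theta$.

*Proof.* Let $u$ be a heaviest large site with $D(u)>w(u)$. Then $w(u^+)>w(u)$, so $D(u^+)\le w(u^+)$ and thus $D(u^+)\le1$. In a pure equilibrium of $(u,u^+)$, (5) gives $\ell_u<\theta\le w(u)$. So $u^+$ serves some client $c\in u$. The equilibrium condition for $c$ yields $D(u)\le\ell_{u^+}\le\ell_u+w_c\le w(u)$, a contradiction. ∎

**Claim 2.** There are no two disjoint client sets, each of weight at least $\theta$ and each contained in a site.

*Proof.* Otherwise, place the facilities at these sites and extend the two sets to an assignment. Improving moves lead to an equilibrium with both loads at least $\theta$. By Claim 1 this contradicts (3). ∎

### Four tools

**Claim 3.** Let $u,g$ be sites with $w(u)\le w(g)$, and let $c\in u\cap g$ satisfy $w_c+w(u\setminus g)\ge\theta$. Then $(u,g)$ has an equilibrium with $\ell_u\ge\theta$, and
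$$D(u)>\phi\,(w(g)-w_c).$$

*Proof.* Give $\{c\}\cup(u\setminus g)$ to $u$, and $g\setminus\{c\}$ to $g$. Then $\ell_u\ge\theta$, so $\ell_g<\theta$ by Claim 2, and no client on $g$ wants to move. Nor does $c$, since $w(u\setminus g)\le w(u)-w_c\le\ell_g$. The site $g$ is large, so $\ell_u\ge\theta D(g)$. Now (3) gives $\ell_g<\theta D(u)$. ∎

**Claim 4.** Every client $c$ has $w_c<\theta$. Consequently
$$\phi(1-w_c)\ge2\theta-w_c>\theta.\tag{6}$$

*Proof.* Suppose $w_c\ge\theta$. By Claim 2, the large sites are exactly those containing $c$. Let $u$ be a lightest one, and put $v=u^+$. If $v$ were large, the equilibrium of Claim 3 would contradict (5). So $c\notin v$ and $D(u)\le w(v)<\theta$.

Now (5) gives $D(v)>\phi w_c$. Hence $g=v^+$ has $w(g)>\phi w_c$ and is large. Claim 3 gives $D(u)>\phi(\phi-1)w_c=w_c\ge\theta$, a contradiction.

For (6), note that $\phi(1-w_c)-(2\theta-w_c)=\theta(\theta-w_c)$. ∎

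**Claim 5.** Suppose $u$ and $u^+$ are large and $D(u^+)\le2\theta D(u)$. In any pure equilibrium of $(u,u^+)$, the facility $u^+$ serves exactly one client $c\in u$, and
$$w(u)-w_c<\theta D(u^+).$$

*Proof.* It serves at least one, since $\ell_u<\theta\le w(u)$. Each such client has weight at least $\ell_{u^+}-\ell_u$. If there were two or more, then
$$w(u)\ge2\ell_{u^+}-\ell_u>2D(u)-\theta D(u^+)\ge2(1-\theta^2)D(u)=2\theta D(u),$$
contrary to (4). The stated inequality now follows from (5). ∎

**Claim 6.** If $u$ is large and $D(u)>2\theta-w_c$ for some $c\in u$, then $w(u^+)<w(u)$.

*Proof.* Put $v=u^+$ and suppose $w(v)\ge w(u)$. Then $v$ is large, and $\Delta:=w(v\setminus u)-w(u\setminus v)\ge0$.

Suppose $c\in v$. First assign the clients that can use only one facility. Then assign the shared clients in nonincreasing order of weight, each to the currently less loaded facility, breaking ties in favor of $u$. This is an equilibrium: on each facility, the last shared client added is a lightest shared client there, and it has no improving move. As $\Delta\ge0$, a heaviest shared client goes to $u$. Thus $\ell_v\le w(v)-w_c<2\theta-w_c<D(u)$, contrary to (5).

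Suppose $c\notin v$. For an assignment, let $\Gamma$ be the shared weight on $v$ minus the shared weight on $u$. Every assignment minimizing $|\ell_v-\ell_u|=|\Delta+\Gamma|$ is an equilibrium. Exchanging the two sets of shared clients negates $\Gamma$, so some minimizer has $\Gamma\le0$. In that equilibrium,
$$\ell_u\ge\frac{w(u)+w(u\setminus v)}2\ge\frac{D(u)+w_c}2>\theta\ge\theta D(v),$$
again contrary to (5). ∎

### The descent

Let $t=s^+$. Both $s$ and $t$ have weight at least $1$, and $D(t)\le1\le2\theta D(s)$. By Claim 5, in a pure equilibrium of $(s,t)$ the facility $t$ serves exactly one client $b\in s$, and
$$w(s)-w_b<\theta D(t)\le\theta.\tag{7}$$
In particular $w_b>\theta^2$. Hence $D(s)=1>2\theta-w_b$, and Claim 6 gives $w(t)<w(s)$.

Put $O=(s\cap t)\setminus\{b\}$. The load of $t$ in this equilibrium is $w(t)-w(O)$, and it is at least $D(s)=1$. Since $w(t)<2\theta$, we obtain
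$$1+w(O)\le w(t)<w(s),\qquad w(O)<\theta^3.\tag{8}$$

Call a site $u$ *good* if it is large, $w(u)\le w(t)$, and
$$D(u)>\phi\,(w(t)-w_c)$$
for some $c\in u$, where we require $c=b$ if $b\in u$. By (7) and (8), $t$ is good. There are finitely many sites, so the next claim gives the desired contradiction.

**Claim 7.** If $u$ is good, then $v=u^+$ is good and $w(v)<w(u)$.

*Proof.* Let $c$ witness that $u$ is good. By (6) and (8),
$$w(v)\ge D(u)>2\theta-w_c+w(O)>\theta.\tag{9}$$
So $v$ is large, and Claim 6 gives $w(v)<w(u)$. Therefore $D(v)\le w(v)<w(u)<2\theta D(u)$.

Claim 5 now supplies a client $d\in u\cap v$ with $w(u)-w_d<\theta D(v)<\theta w(u)$. Thus
$$w_d>\theta^2w(u)\ge\theta^3,$$
and $d\notin O$ by (8).

By Claim 3 and (8), it suffices to find $g\in\{s,t\}$ and $c'\in v\cap g$ such that
$$w_{c'}+w(v\setminus g)\ge\theta,\tag{10}$$
with $c'=b$ if $b\in v$. There are three cases.

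*Case $d=b$.* Then $b\in u$, so $c=b$. Every client of $v$ outside $O\cup\{b\}$ lies in $v\setminus s$ or in $v\setminus t$. By (9),
$$w(v\setminus s)+w(v\setminus t)\ge w(v)-w_b-w(O)>2(\theta-w_b).$$
So (10) holds with $c'=b$ for one of the two choices of $g$.

*Case $b\in v$ and $d\ne b$.* Then $d\notin s\cap t$. Choose $g\in\{s,t\}$ with $d\notin g$, and take $c'=b$. Now (10) follows from $w_b+w_d>\theta^2+\theta^3=\theta$.

*Case $b\notin v$.* For each $g\in\{s,t\}$, the set $g\setminus O$ has weight at least $1$. By Claim 2, its part outside $v$ has weight less than $\theta$. So $Z_g=(v\cap g)\setminus O$ has weight greater than $\theta^2$. Since $b\notin v$, we have $Z_s\subseteq v\setminus t$ and $Z_t\subseteq v\setminus s$.

If $d\notin s\cup t$, then $Z_t\cup\{d\}$ is a subset of $v$ of weight greater than $\theta$ that is disjoint from $s$. This contradicts Claim 2. So $d\in g$ for some $g\in\{s,t\}$, and $w_d+w(v\setminus g)>\theta^3+\theta^2=\theta$. Take $c'=d$. ∎

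This proves Theorem 4. The factor $\phi$ is optimal by [1, Theorem 5].

## 7. Location restrictions

**Proof of Theorem 5.** Fix an integer $M>\alpha$. Take clients $c_1,c_2,c_3$ of weights $1,2,3$, clients $y,z$ of weight $3M$, and a client $b$ of weight $3M^2$. Choose the edges so that
$$A(c_1)=\{c_1,b,z\},\qquad A(c_2)=\{c_2,b\},\qquad A(c_3)=\{c_3,b\},$$
and all other ranges are singletons. There are three facilities $e,f,g$, with
$$U(e)=\{c_1\},\qquad U(f)=\{c_2,y\},\qquad U(g)=\{c_3,z\}.$$
For $k>3$, confine each further facility to its own new isolated vertex.

Every placement has a unique client equilibrium. If $g$ is at $z$, client $z$ sees excluded load $0$ there and at least $1$ at $e$, so it chooses $g$. Client $b$ then sees excluded load $1$ at $e$ and chooses $e$. If $g$ is at $c_3$, client $z$ must use $e$. Client $b$ then chooses $f$ if $f$ is at $c_2$, and $g$ otherwise. The loads are as follows.

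| $(s_f,s_g)$ | $\ell_f$ | $\ell_g$ | Deviator |
|---|---|---|---|
| $(y,c_3)$ | $3M$ | $3M^2+3$ | $f$ |
| $(c_2,c_3)$ | $3M^2+2$ | $3$ | $g$ |
| $(c_2,z)$ | $2$ | $3M$ | $f$ |
| $(y,z)$ | $3M$ | $3M$ | $g$ |

In each row, the deviator can move to the next row, cyclically, and multiply its load by at least $M>\alpha$. So there is no $\alpha$-SPE. ∎

In particular, the factor-$k$ bound of [1, Observation 4] does not extend to restricted instances, whereas the additive guarantee of Theorem 1 does.

## 8. Open questions

Theorems 1 and 2 select a leximin optimum, so their proofs do not give polynomial-time algorithms. The complexity of finding such outcomes remains open. So does the optimal multiplicative factor for two facilities with different sets of permitted locations.

## References

[1] S. Krogmann, P. Lenzner, A. Skopalik, M. Uetz, M. C. Vos. Equilibria in two-stage facility location with atomic clients. *IJCAI 2024*, 2842–2850. arXiv:2403.03114.

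[2] S. Krogmann, P. Lenzner, L. Molitor, A. Skopalik. Two-stage facility location games with strategic clients and facilities. *IJCAI 2021*, 292–298. arXiv:2105.01425.

[3] S. Krogmann, P. Lenzner, A. Skopalik. Strategic facility location with clients that minimize total waiting time. *AAAI 2023*. arXiv:2211.14016.

[4] D. Fotakis, S. Kontogiannis, E. Koutsoupias, M. Mavronicolas, P. Spirakis. The structure and complexity of Nash equilibria for a selfish routing game. *ICALP 2002*.

[5] M. Gairing, T. Lücking, M. Mavronicolas, B. Monien. Computing Nash equilibria for scheduling on restricted parallel links. *STOC 2004*.
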